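\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Com}{\operatorname{Com}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\dst}{d_{\mathrm{st}}}
\newcommand{\lb}[2]{[{#1}\,{}_\lambda\,{#2}]}

\title[A short proof of the Feigin--Semikhatov duality]{A short proof of the duality between subregular $\W$-algebras and principal $\W$-superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Creutzig, Genra and Nakatsuka relating the subregular $\W$-algebras of $\mathfrak{sl}_{n+1}$ and $\mathfrak{so}_{2n+1}$ to the principal $\W$-superalgebras of $\mathfrak{sl}(1|n+1)$ and $\mathfrak{osp}(2|2n)$. It covers the Kazama--Suzuki coset, its inverse and the Heisenberg cosets, for the universal algebras and their simple quotients.

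The proof works directly at each non-critical level and uses no screening operators. We embed both sides in one intersection of free field subalgebras, bound this intersection by a Jacobian computation, and compare characters. The isomorphism of Heisenberg cosets is also obtained at the level where the Heisenberg field degenerates.
\end{abstract}

\maketitle

\section{Introduction}

Feigin and Frenkel \cite{FF} identified the principal $\W$-algebra of a simple Lie algebra with that of its Langlands dual. For a subregular nilpotent element the dual object is a $\W$-superalgebra, and the two sides agree after a Heisenberg field has been removed or modified. This was predicted in type $A$ by Feigin and Semikhatov \cite{FS} and proved in types $A$ and $B$ by Creutzig, Genra and Nakatsuka \cite{CGN}. The purpose of this paper is to simplify the proof.

\subsection{Feigin--Semikhatov duality and Kazama--Suzuki cosets}
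Let $n\geq1$ and take one row of the following table. The $d_j$, $1\le j\le n$, are the degrees of the Weyl group of $\g$, and we put $N=d_n$.
\[
\begin{array}{c|cccccc}
 &\g&\g'&r&h^\vee&h'^{\vee}&d_j\\ \hline
A&\mathfrak{sl}_{n+1}&\mathfrak{sl}(1|n+1)&1&n+1&n&j+1\\
B&\mathfrak{so}_{2n+1}&\mathfrak{osp}(2|2n)&2&2n-1&n&2j
\end{array}
\]
Fix $k,k'\in\C$ such that
\begin{equation}\label{eq:levels}
r\kappa\kappa'=1,\qquad\text{where }\kappa=k+h^\vee,\quad \kappa'=k'+h'^{\vee}.
\end{equation}
Let $\W=\W^k(\g,f_{\mathrm{sub}})$ be the subregular $\W$-algebra and $\W'=\W^{k'}(\g')$ the principal $\W$-superalgebra. They contain Heisenberg fields $H$ and $H'$, recalled in Section~\ref{sec:W}. Let $V_\Z$ and $V_{\sqrt{-1}\Z}$ be the lattice vertex superalgebras of $\Z\phi$ and $\Z\psi$, where $\phi$ has norm $1$ and $\psi$ has norm $-1$. We write $\Com(a,A)$ for the commutant of a field $a$ in $A$.

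\begin{theorem}\label{thm:main}
For all $k,k'$ satisfying \eqref{eq:levels} there are isomorphisms
\begin{enumerate}
\item $\W'\simeq\Com(H-\phi,\ \W\otimes V_\Z)$,
\item $\W\simeq\Com(H'+\psi,\ \W'\otimes V_{\sqrt{-1}\Z})$,
\item $\Com(H,\W)\simeq\Com(H',\W')$.
\end{enumerate}
All three remain true when $\W$ and $\W'$ are replaced by their simple quotients.
\end{theorem}

This contains Theorems 1.2 and 1.3 of \cite{CGN}. There (3) is stated only for $k\neq -n+\frac1n$ in type $A$ and $k\neq 2-2n$ in type $B$. That restriction is not needed.

\subsection{Strategy}
In \cite{CGN} each algebra is shown to be \emph{equal}, at generic level, to a joint kernel of screening operators. This requires Genra's screening theorem \cite{G1}, an analysis of induced and Wakimoto modules over $\widehat{\mathfrak{gl}}(1|1)$, and kernel descriptions of $V^k(\mathfrak{sl}_2)$, the $\beta\gamma$-system and the Virasoro algebra. The remaining levels are then reached by continuity.

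We replace all of this by \emph{inclusions} and a count. We define subalgebras $U_0,\dots,U_n$ of a free field algebra by explicit generators, and check that $\W\subset U_i$ and $\W'\subset U_i\otimes V_\Z$ for every $i$. The chain rule and the Jacobian of the basic invariants show that $\bigcap U_i$ is no larger than $\W$. Hence $\W'$ embeds in the coset in (1), and a Durfee rectangle identity shows that it fills it. Parts (2) and (3) and the simple quotients are formal consequences.

Apart from textbook material, the only inputs are the structure theorem of Kac and Wakimoto and the injectivity of the Miura map. Both are stated in Theorem~\ref{thm:KW}, and both are also inputs of \cite{CGN}.

\subsection{Earlier work}
The change of free fields in Section~\ref{sec:KS} is that of \cite{CGN}, and the symmetry \eqref{eq:FF} is the rank one case of \cite{FF}. Formula \eqref{eq:iHR} is the inverse Hamiltonian reduction of Semikhatov and Adamovi\'c \cite{Se,Ad}. Its extension to subregular $\W$-algebras is due to Fehily \cite{Fe} and to Fasquel and Nakatsuka \cite{FN}, who relate it to the duality. Proposition~\ref{prop:rankone} is a form of the easy inclusion in \cite{G1,G2}, and its proof is modelled on the parabolic induction of \cite{G2}. The inverse coset goes back to \cite{FST}. Bounding an intersection of rank one subalgebras from above is a familiar strategy for the centre at the critical level \cite{F,DL}. What this paper adds is the bound in Theorem~\ref{thm:cap} and its use to avoid kernel descriptions on both sides.

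A different proof of the coset duality uses universal $\W_\infty$-algebras \cite{CL1,CL2}, and \cite{CLNS} builds on it to obtain (1) and (2) at irrational levels. A character computation in that approach has recently been shortened in \cite{CKLSS}. The critical level, which \eqref{eq:levels} excludes, is studied in \cite{AFN,CDS}.

\subsection{Outline}
Section~\ref{sec:free} treats free field realizations and characters. Section~\ref{sec:cap} identifies $\W$ with $\bigcap U_i$, and Section~\ref{sec:duality} proves Theorem~\ref{thm:main}. Throughout, $ab$ means $a_{(-1)}b$. For Heisenberg fields we write $\lb ab=\langle a,b\rangle\lambda$.

\section{Free field realizations of $\W$-algebras}\label{sec:free}

\subsection{$\W$-algebras}\label{sec:W}
The invariant form $(\cdot|\cdot)$ is $\operatorname{tr}$ on $\mathfrak{sl}_{n+1}$, $\frac12\operatorname{tr}$ on $\mathfrak{so}_{2n+1}$ and $-\operatorname{str}$ on $\g'$. It identifies each Cartan subalgebra with its dual. For $n=1$ the two rows of the table give the same statement, the factor $r$ compensating for the form on $\mathfrak{so}_3$. So we assume $n\geq2$ in type $B$.

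Let $\alpha_1,\dots,\alpha_n$ be the simple roots of $\g$ in the usual order, so that $(\alpha_1|\alpha_1)=2$. Let $\alpha'_0,\dots,\alpha'_n$ be the distinguished simple roots of $\g'$, with $\alpha'_0$ odd. Writing $\alpha_i^\vee=2\alpha_i/(\alpha_i|\alpha_i)$, we have for $i,j\ge1$
\begin{equation}\label{eq:gram}
(\alpha'_0|\alpha'_0)=0,\qquad r(\alpha'_0|\alpha'_j)=-\delta_{1j},\qquad r(\alpha'_i|\alpha'_j)=(\alpha_i^\vee|\alpha_j^\vee).
\end{equation}

Until the end of Section~\ref{sec:rankone} we treat both sides at once: $\g,\kappa,\W$ stand either for themselves or for $\g',\kappa',\W'$. Afterwards primes mark the objects attached to $\g'$.

Let $\alpha_*$ be the first simple root ($\alpha_1$ or $\alpha'_0$) and $\omega\in\h$ its fundamental coweight. Choose root vectors $e_*,f_*$ of weights $\pm\alpha_*$ with $[e_*,f_*]=\alpha_*$. Let $\alpha_i$, $i\in I$, be the other simple roots, and $f_i$ a root vector of weight $-\alpha_i$. The nilpotent element defining $\W$ is $f=\sum_{i\in I}f_i$. A good grading for it is given by $\deg\alpha_*=0$ and $\deg\alpha_i=1$. Then
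\[
\g_0=\h\oplus\C e_*\oplus\C f_*,\qquad \g_{-1}=\bigoplus_{i\in I}L_i,
\]
where $L_i=\C f_i+\C[f_*,f_i]$ is a simple $\g_0$-module of highest weight $-\alpha_i$. Let $\tau$ be $\kappa(\cdot|\cdot)$ minus half the Killing form of $\g_0$.

Let $C$ be the universal affine vertex superalgebra of $\g_{\le0}\ltimes\Pi\g_{<0}$ at level $\tau$, where $\Pi$ reverses parity and $\tau$ is extended by zero from $\g_0$. It is generated by currents $J^u$ for $u\in\g_{\le0}$ and ghosts $\varphi^u$ for $u\in\g_{<0}$. If $u\in\g_{-j}$, their conformal weights are $1+j$ and $j$.

\begin{theorem}[{\cite[\S2 and Theorem 4.1]{KW}, \cite[Theorem 2.1]{N}}]\label{thm:KW}
The BRST differential on $C$ has the form $d=\dst+\varphi^f_{(0)}$. Here $\dst$ is an odd derivation that kills $J^u$ for $u\in\g_0$, preserves conformal weight, and raises the number of ghosts by one. Moreover:
\begin{enumerate}
\item $\W$ is the kernel of $d$ on the ghost-free subalgebra $V^\tau(\g_{\le0})$.
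\item $\W$ is freely generated by fields indexed by a homogeneous basis of the centralizer $\g^f$. A basis vector in $\g_{-j}$ gives a field of weight $1+j$ with the same parity and the same $\omega$-eigenvalue.
\item The Miura map $\mu\colon\W\to V^\tau(\g_0)$, which sets $J^u=0$ for $u\in\g_{<0}$, is injective.
\end{enumerate}
\end{theorem}

The Heisenberg field of $\W$ is $H=J^\omega$, and \emph{charge} means eigenvalue of $H_{(0)}$. As $\kappa\ne0$, the grading comes from a conformal vector, so $\W$ has a unique simple quotient.

\subsection{Free field realization of $V^\tau(\g_0)$}
Let $\pi$ be the Heisenberg vertex algebra of $\h$ with $\langle\cdot,\cdot\rangle=\kappa(\cdot|\cdot)$. Let $M$ be generated by free fields $\beta,\gamma$ of the same parity as $\alpha_*$, of weights $1$ and $0$, with $\lb\beta\gamma=1$. Put $p=\frac12(\alpha_*|\alpha_*)\in\{1,0\}$. The following formulas are due to Wakimoto \cite{Wa} for $p=1$, and are also well known for $p=0$ \cite{SS,CGN}.

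\begin{lemma}\label{lem:wak}
There is an injective homomorphism $\rho\colon V^\tau(\g_0)\to M\otimes\pi$ with
\[
\rho(e_*)=\beta,\quad \rho(h)=h-\alpha_*(h)\gamma\beta,\quad
\rho(f_*)=\gamma(\alpha_*-p\,\gamma\beta)+(\kappa-2p)\partial\gamma .
\]
\end{lemma}

\begin{proof}
For $p=1$ this is the Wakimoto homomorphism of $\mathfrak{sl}_2$, tensored with the Heisenberg algebra of $\alpha_*^\perp$. Let $p=0$. Then $\tau(h|\tilde h)=\kappa(h|\tilde h)+\alpha_*(h)\alpha_*(\tilde h)$ and $\tau(e_*|f_*)=\kappa$. The brackets not involving $f_*$ follow from $\lb{\gamma\beta}{\gamma\beta}=\lambda$ and $\lb{\gamma\beta}\beta=-\beta$. The others are $\lb{\rho(f_*)}{\rho(f_*)}=0$, $\lb\beta{\rho(f_*)}=\alpha_*+\kappa\lambda$, and
\[
\lb{\rho(h)}{\rho(f_*)}=\kappa\alpha_*(h)\lambda\gamma-\alpha_*(h)\bigl(\rho(f_*)+\kappa\lambda\gamma\bigr)=-\alpha_*(h)\rho(f_*).
\]

For injectivity, filter $M\otimes\pi$ by giving $\beta,\gamma$ degree $1$ and $\h$ degree $3$. The symbols of $\rho(e_*),\rho(h),\rho(f_*)$ are $\beta,h,\alpha_*\gamma$. Once $\alpha_*$ is inverted, $\gamma\mapsto\alpha_*\gamma$ is an invertible change of variables. So these symbols and their derivatives generate a free supercommutative algebra, and the images of the PBW monomials are linearly independent.
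\end{proof}

From now on we regard $\W$ as a subalgebra of $M\otimes\pi$ by means of $\rho\mu$.

\subsection{Reduction to rank one}\label{sec:rankone}
For a Heisenberg field $s$ with $\langle s,s\rangle\ne0$ put
\[
T_s=ss+(\langle s,s\rangle-2)\partial s,\qquad s^\vee=-2s/\langle s,s\rangle .
\]
Then $T_s$ is a non-zero multiple of a Virasoro vector, and substitution gives
\begin{equation}\label{eq:FF}
T_{s^\vee}=4\langle s,s\rangle^{-2}\,T_s .
\end{equation}
For an even simple root $\alpha_i$, let $\V_i\subset\pi$ be the subalgebra generated by $\alpha_i^\perp\subset\h$ and
\[
T_i=\kappa^2T_{-\alpha_i/\kappa}=\alpha_i\alpha_i+\bigl(2\kappa-(\alpha_i|\alpha_i)\bigr)\partial\alpha_i .
\]

\begin{proposition}\label{prop:rankone}
We have $\W\subset M\otimes\V_i$ for every $i\in I$.
\end{proposition}

\begin{proof}
We map $C$ to the complex of $\mathfrak{sl}_2$. Let $C_i$ be generated by $\pi$, an even field $X$ of weight $2$ and an odd ghost $\varphi$ of weight $1$, where
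\[
\lb hX=-\alpha_i(h)X,\qquad\lb h\varphi=-\alpha_i(h)\varphi,
\]
and all brackets among $X,\varphi$ vanish. Put $d=\dst+\varphi_{(0)}$, where $\dst$ kills $\pi$ and $\varphi$, and $\dst X=\alpha_i\varphi+\kappa\partial\varphi$. Up to the scaling of $X$, this is the complex for the principal reduction of $\mathfrak{sl}_2$, tensored with the Heisenberg algebra of $\alpha_i^\perp$. By Theorem~\ref{thm:KW} for $\mathfrak{sl}_2$, its ghost-free cocycles are generated by $\alpha_i^\perp$ and one vector of weight $2$. Since
\[
\varphi_{(0)}T_i=2(\alpha_i|\alpha_i)(\alpha_i\varphi+\kappa\partial\varphi),
\]
this vector is $T_i-2(\alpha_i|\alpha_i)X$. So setting $X=0$ maps these cocycles into $\V_i$.

Let $V^\tau(\g_0)$ act on $M\otimes C_i$ through $\rho$. The subspace $\C[\gamma]X$ is the lowest weight space of the $M\otimes\pi$-module generated by $X$. It is therefore stable under $\g_0$ and killed by the positive modes. As $e_*$ acts by $\partial/\partial\gamma$, each non-zero $\g_0$-submodule of it contains $X$. Thus $X$ generates a simple module of highest weight $-\alpha_i$, that is, a copy of $L_i$. In the same way $\varphi$ generates a copy of $\Pi L_i$ in $\C[\gamma]\varphi$.

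Fix $a\in\C$. Define $\theta\colon C\to M\otimes C_i$ to be $\rho$ on $\g_0$, to be the $\g_0$-linear maps with
\[
J^{f_i}\mapsto aX,\qquad\varphi^{f_i}\mapsto\varphi
\]
on $L_i$ and $\Pi L_i$, and to be zero on the currents and ghosts of $\bigoplus_{j\ne i}L_j\oplus\g_{\le-2}$. This is a homomorphism. Indeed, brackets with $\g_0$ are preserved by construction, and all other brackets of generators become zero on both sides.

We claim that $\theta d=d\theta$ on $V^\tau(\g_{\le0})$ for a suitable $a$. Since $\theta(\varphi^f)=\varphi$, only $\dst$ needs attention. It suffices to test generators, namely $J^u$ for $u\in\g_0$, where both sides vanish, and the $J^{f_j}$.

Put $v_j=\theta(\dst J^{f_j})$. The vector $\dst J^{f_j}$ has $\h$-weight $-\alpha_j$ and contains one ghost. So it contains no current from $\g_{<0}$, and $v_j$ contains no $X$ and does not depend on $a$. The $\h$-weight of $v_j$ then lies in $-\alpha_i+\Z\alpha_*$, which forces $v_j=0$ for $j\neq i$. As $v_i$ has conformal weight $2$,
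\[
v_i=u\varphi+a_1\partial\varphi+a_2(\gamma\beta)\varphi\qquad(u\in\h,\ a_1,a_2\in\C).
\]
Now $J^{e_*}_{(0)}$ and $J^h_{(1)}$ kill $J^{f_i}$ and commute with $\dst$ up to sign, so they kill $v_i$. The first gives $a_2=0$. The second gives $\kappa(h|u)=a_1\alpha_i(h)$ for all $h$. Hence $v_i=(a_1/\kappa)\dst X$, and the claim holds with $a=a_1/\kappa$.

Thus $\theta(\W)$ consists of ghost-free cocycles of $M\otimes C_i$. Setting $X=0$ turns $\theta|_\W$ into $\rho\mu$, and the proposition follows.
\end{proof}

\subsection{Characters}
Write $A^{(m)}$ for the subspace of charge $m$ and $\ch$ for the generating series of dimensions by conformal weight.

\begin{lemma}\label{lem:char}
The free generators of $\W$ have (charge, weight) equal to
\begin{equation}\label{eq:gens}
(1,1),\quad(-1,N-1),\quad(0,1),\quad(0,d_1),\ \dots,\ (0,d_{n-1}).
\end{equation}
For every $m\in\Z$ we have $\ch\W'^{(m)}=q^{m(m-1)/2}\ch\W^{(m)}$.
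\end{lemma}

\begin{proof}
The coweight $\omega$ splits $\g$ as $\mathfrak u^-\oplus\mathfrak l\oplus\mathfrak u^+$, with eigenvalues $-1,0,1$. Here $\mathfrak l$ is $\C\omega$ plus $\mathfrak{sl}_n$ or $\mathfrak{so}_{2n-1}$, and $f$ is principal in $\mathfrak l$. It acts on each of $\mathfrak u^\pm$ as one Jordan block of size $N-1$. The degrees in $\mathfrak u^\pm$ are $0,\pm1,\dots,\pm(N-2)$, so Theorem~\ref{thm:KW}(2) gives \eqref{eq:gens}.

For $\g'$ the semisimple part is $\mathfrak{sl}_{n+1}$ or $\mathfrak{sp}_{2n}$, and the blocks are odd of size $N$. So $\W'$ has odd generators $(1,1),(-1,N)$ and even generators $(0,1),(0,d_1),\dots,(0,d_n)$.

Put $(t)_j=\prod_{0\le i<j}(1-tq^i)$, with $1/(q)_j=0$ for $j<0$, and let $\zeta$ record the charge. After removing the generators $(0,1),(0,d_1),\dots,(0,d_{n-1})$ common to both algebras, the two characters are
\[
\frac1{(\zeta q)_\infty(\zeta^{-1}q^{N-1})_\infty}\qquad\text{and}\qquad
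\frac{(-\zeta q)_\infty(-\zeta^{-1}q^N)_\infty}{(q^N)_\infty}.
\]
By Euler's expansions, the coefficients of $\zeta^m$ are $q^m$ times the left side and $q^{m(m+1)/2}$ times the right side of
\[
\sum_{j\ge0}\frac{t^j}{(q)_j(q)_{j+m}}=\frac1{(t)_\infty}\sum_{j\ge0}\frac{q^{j(j+m)}\,t^j}{(q)_j(q)_{j+m}},
\]
evaluated at $t=q^N$. To prove this classical identity we may shift $j$ and assume $m\ge0$. Its coefficient of $t^l$ then reads
\[
\frac1{(q)_{l+m}}=\sum_{j=0}^l q^{j(j+m)}\cdot\frac1{(q)_{j+m}}\cdot\frac{(q)_l}{(q)_j(q)_{l-j}}.
\]
This counts partitions with at most $l+m$ parts by the largest rectangle with $j+m$ rows and $j$ columns in the diagram, the piece to its right, and the piece below it.
\end{proof}

\section{Subregular $\W$-algebras as intersections}\label{sec:cap}

\subsection{The subalgebras $U_i$}
Extend $\h$ orthogonally to $\mathfrak a=\h\oplus\C x\oplus\C y$, with $\langle x,x\rangle=1=-\langle y,y\rangle$, and put $\nu=x+y$. Let $\F$ be the vertex algebra generated by the Heisenberg fields $\mathfrak a$ and the lattice fields $e^{\pm\nu}$. The bosonization of \cite{FMS},
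\[
\beta=e^\nu,\qquad\gamma=-xe^{-\nu},\qquad\gamma\beta=y,
\]
identifies $M\otimes\pi$ with a subalgebra $U_0\subset\F$. In it $H=\omega-y$, and
\begin{equation}\label{eq:ell}
\langle H,H\rangle+1=\kappa(\omega|\omega)\neq0 .
\end{equation}
We give $e^{m\nu}$ conformal weight $m$. Its charge is also $m$, and the subspaces of $\F$ of fixed charge and weight are finite-dimensional.

For $h\in\h$ put $\hat h=h-\kappa(\omega|h)\nu$. These fields generate a copy $\hat\pi$ of $\pi$ and are orthogonal to $\nu$ and $H$. So $\F=\mathcal D\otimes\hat\pi$, where $\mathcal D$ is generated by $H$ and $e^{\pm\nu}$. For $1\le i\le n$ define
\[
s_i=-\hat\alpha_i/\kappa,\qquad U_i=\mathcal D\otimes\hat\V_i ,
\]
where $\hat\V_i\subset\hat\pi$ is the copy of $\V_i$. Equivalently, $U_i$ is generated by $e^{\pm\nu}$, $T_{s_i}$ and $s_i^\perp\subset\mathfrak a$.

\begin{lemma}\label{lem:incl}
We have $\W\subset U_i$ for $0\le i\le n$.
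\end{lemma}

\begin{proof}
The case $i=0$ is clear. For $i\ge2$ we have $\hat\alpha_i=\alpha_i$ and $x,y\in s_i^\perp$. Thus $M\otimes\V_i\subset U_i$, and Proposition~\ref{prop:rankone} applies.

For $i=1$ we show that $U_1$ contains the whole image of $\rho$. It contains $\rho(e_*)=e^\nu$, and also $\rho(h)=h-\alpha_1(h)y$, which is orthogonal to $s_1$. Put $a=\hat\alpha_1=\alpha_1-\kappa\nu$ and $u=x+a/2\in s_1^\perp$. Using $\gamma_{(-1)}y=y_{(-1)}\gamma-\partial\gamma$ we get
\begin{align}
-\rho(f_*)&=-(\alpha_1-y)_{(-1)}\gamma-(\kappa-1)\partial\gamma\notag\\
&=\bigl(x_{(-1)}(x+a)_{(-1)}+(\kappa-1)x_{(-2)}\bigr)e^{-\nu}\notag\\
&=\bigl(u_{(-1)}^2+(\kappa-1)u_{(-2)}\bigr)e^{-\nu}-\tfrac14\kappa^2\,T_{s_1}e^{-\nu}.\label{eq:iHR}
\end{align}
This lies in $U_1$.
\end{proof}

\subsection{The associated graded algebras}
Filter $\F$ by giving degree $0$ to $e^{m\nu}$ and the modes $\nu_{(-j)}$, and degree $1$ to the modes $H_{(-j)}$ and $\hat h_{(-j)}$. Brackets of generators lower the degree, so $\gr\F$ is a commutative differential algebra. Write $z$ for the symbol of $H$, and keep the names $\beta,\gamma,h$ for the other symbols. Note that $h$ and $\hat h$ have the same symbol, and that $z=\omega-\beta\gamma$.

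The algebra $\gr\F$ is freely generated, as a differential algebra, by the ring $R$ below. We also need the subrings $R_i$. The Weyl group $\mathsf W$ of $\g$ acts on $R$ through $\h$, and $\sigma_i$ denotes the $i$-th simple reflection.
\[
\begin{array}{ll}
\text{ring}&\text{coordinates}\\ \hline
R=\C[\beta^{\pm1},z]\otimes S(\h)&\beta,\ z,\ \text{a basis of }\h\\
R_0=\C[\beta,\gamma]\otimes S(\h)&\beta,\ \gamma,\ \text{a basis of }\h\\
R_i=R^{\sigma_i}\quad(1\le i\le n)\qquad&\beta,\ z,\ \alpha_i^2,\ \text{a basis of }\alpha_i^\perp
\end{array}
\]
For a subring $B\subset R$, let $JB\subset\gr\F$ be the differential subalgebra it generates.

\begin{lemma}\label{lem:chain}
Let $B$ be one of these rings. Suppose that $w_1,\dots,w_{n+2}\in B$ have Jacobian $D\neq0$ with respect to its coordinates. Then the derivatives $\partial^jw_a$, $j\ge1$, are algebraically independent over the fraction field of $R$, and $JB\subset B[D^{-1}][\partial^jw_a\mid j\ge1]$.
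\end{lemma}

\begin{proof}
If $v_b$ are the coordinates, then $\partial^jw_a$ equals $\sum_b(\partial w_a/\partial v_b)\,\partial^jv_b$ plus terms with lower derivatives. Solving for $\partial^jv_b$ by induction on $j$ gives the inclusion. The $w_a$ are algebraically independent, so the same applies with $R$ in place of $B$. Over the fraction field of $R$, the $l(n+2)$ elements $\partial^jw_a$ with $1\le j\le l$ thus generate a polynomial ring in $l(n+2)$ variables. Hence they are independent.
\end{proof}

The algebra $U_0$ is spanned by ordered monomials in $\beta,\gamma,\h$ and their derivatives. For $i\ge1$ the same holds for $U_i$ with $\beta^{\pm1}$, $H$, $T_{s_i}$ and the $\hat h$ with $h\in\alpha_i^\perp$. Up to scalars and the inversion of $\beta$, the symbols of these generators are the coordinates of $R_i$. By Lemma~\ref{lem:chain} the symbols of the monomials are linearly independent. Therefore
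\begin{equation}\label{eq:grU}
\gr U_i=JR_i\qquad(0\le i\le n).
\end{equation}

\begin{theorem}\label{thm:cap}
For every $\kappa\ne0$ we have $\W=\bigcap_{i=0}^nU_i$.
\end{theorem}

\begin{proof}
The orbit $\mathsf W\omega$ consists of the $N$ non-zero weights of the natural representation of $\g$. Put
\[
P=\prod_{\xi\in\mathsf W\omega}(z-\xi)=z^N+\sum_{j=1}^np_jz^{N-d_j}.
\]
Up to sign, the $p_j$ are elementary symmetric functions of the weights in type $A$, and of the squares of the positive weights in type $B$. So they are basic invariants of $\mathsf W$. Their Jacobian is a non-zero multiple of the product $\delta$ of the positive roots \cite[\S3.13]{Hu}. Let
\[
w=(\beta,\ P/\beta,\ z,\ p_1,\dots,p_{n-1}).
\]
The entries of $w$ lie in every $R_i$; for $R_0$ this is because $(z-\omega)/\beta=-\gamma$. Their charges and weights are exactly \eqref{eq:gens}. In view of Lemma~\ref{lem:incl} and \eqref{eq:grU}, it therefore suffices to prove
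\begin{equation}\label{eq:bound}
\bigcap_{i=0}^nJR_i\subset J\C[w],
\end{equation}
since this gives $\dim\bigcap U_i\le\dim\W$ in each charge and weight.

Modulo the differentials of the other entries, $d(P/\beta)=\beta^{-1}dp_n$. So, up to non-zero constants, the Jacobian of $w$ is
\[
\delta/\beta\ \text{ for }R,\qquad\delta\ \text{ for }R_0,\qquad\delta/(\beta\alpha_i)\ \text{ for }R_i,\ i\ge1 .
\]
By Lemma~\ref{lem:chain}, an element of $\bigcap JR_i$ is uniquely a polynomial in the $\partial^jw_a$, $j\geq1$, and each of its coefficients $g$ satisfies
\[
g\in R_0[\delta^{-1}],\qquad g\in R^{\sigma_i}[\alpha_i/\delta]\quad(1\le i\le n).
\]
We show that $g\in\C[w]$.

By the second condition, $g$ is $\mathsf W$-invariant and has no pole along $\alpha_i=0$ for any $i$. Every root is conjugate to a simple root, so $g$ has no pole along any factor of $\delta$. Thus $g\in R^{\mathsf W}$, and we can write
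\[
g=\sum_{m\in\Z}\beta^mg_m,\qquad g_m\in\C[z,p_1,\dots,p_n].
\]
Since $R=R_0[\beta^{-1}]$, and $\beta$ and $\delta$ are coprime in $R_0$, the first condition now gives $g\in R_0$. For $m<0$ this means that $(z-\omega)^{-m}$ divides $g_m$. By invariance, $P^{-m}$ divides $g_m$, with invariant quotient. Finally,
\[
\C[z,p_1,\dots,p_n]=\C[z,p_1,\dots,p_{n-1},P]\subset\C[w].
\]
So every $\beta^mg_m$ lies in $\C[w]$, which proves \eqref{eq:bound}.
\end{proof}

\section{Dualities in coset vertex algebras}\label{sec:duality}

\subsection{Coset vertex algebras}
Call $(A,H)$ a \emph{pair of level $\ell$} if $A$ is a vertex superalgebra, $H\in A$ is even, $\lb HH=\ell\lambda$, and the following hold:
\begin{itemize}
\item $H_{(0)}$ is diagonalizable with integer eigenvalues;
\item each vector is killed by all sufficiently long products of positive modes of $H$.
\end{itemize}
Examples are $(\W,H)$, $(\W',H')$ and their quotients. Homomorphisms of pairs are required to preserve $H$.

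Let $\varepsilon=\pm1$ with $\ell+\varepsilon\ne0$. Let $V^\varepsilon$ be the lattice vertex superalgebra of $\Z\phi$ with $\langle\phi,\phi\rangle=\varepsilon$. Put
\[
K^\varepsilon(A)=\Com(H-\varepsilon\phi,\ A\otimes V^\varepsilon),\qquad
H^\sharp=\varepsilon\phi+\frac{\varepsilon}{\ell+\varepsilon}(H-\varepsilon\phi).
\]
Then $(K^\varepsilon(A),H^\sharp)$ is a pair of level $\varepsilon-(\ell+\varepsilon)^{-1}\ne\varepsilon$, so $K^{-\varepsilon}$ can be applied to it. The field $H-\varepsilon\phi$ has non-zero norm. By complete reducibility of Heisenberg modules \cite[Lemma 9.13]{K},
\begin{equation}\label{eq:fock}
A^{(m)}\otimes\pi_\phi e^{m\phi}\simeq K^\varepsilon(A)^{(m)}\otimes\pi_{H-\varepsilon\phi},
\end{equation}
naturally in $A$. Here $\pi_a$ is the Heisenberg vertex algebra generated by $a$. In particular, $K^\varepsilon$ preserves surjections.

\begin{lemma}\label{lem:formal}
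Let $(A,H)$ be a pair of level $\ell\neq-\varepsilon$.
\begin{enumerate}
\item $\Com(H^\sharp,K^\varepsilon(A))\simeq\Com(H,A)$.
\item There is a natural isomorphism of pairs $K^{-\varepsilon}K^\varepsilon(A)\simeq A$.
\item If $A$ is simple, then so is $K^\varepsilon(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The fields $H-\varepsilon\phi,H^\sharp$ have the same span as $H,\phi$, and $\Com(\phi,V^\varepsilon)=\C$.

(2) Let $\psi$ be the lattice generator of $V^{-\varepsilon}$ and put $\xi=\phi+\psi$. The algebra $K^{-\varepsilon}K^\varepsilon(A)$ is the commutant of $H-\varepsilon\phi$ and $H^\sharp+\varepsilon\psi$ in $A\otimes V^\varepsilon\otimes V^{-\varepsilon}$. Equivalently, it is the commutant of $H-\varepsilon\phi$ and $\xi$. As $\xi$ is isotropic, its commutant in $V^\varepsilon\otimes V^{-\varepsilon}$ is the commutative vertex algebra
\[
\mathcal O=\C[e^{\pm\xi}]\otimes\C[t_1,t_2,\dots],\qquad t_j=\xi_{(-j)}.
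\]
On $\mathcal O$, the mode $\varepsilon\phi_{(0)}$ multiplies $e^{m\xi}$ by $m$, and $\varepsilon\phi_{(j)}=j\,\partial/\partial t_j$ for $j>0$. So $K^{-\varepsilon}K^\varepsilon(A)$ is spanned by the vectors $a(t)e^{m\xi}$, where $a(t)$ is an $A^{(m)}$-valued polynomial satisfying $j\,\partial a/\partial t_j=H_{(j)}a$ for all $j>0$. The solutions are
\[
a(t)=\exp\Bigl(\sum_{j>0}t_jH_{(j)}/j\Bigr)a(0),\qquad a(0)\in A^{(m)}\text{ arbitrary}.
\]
(This is essentially Li's $\Delta$-operator \cite{Li}.) Hence the vertex algebra homomorphism $\mathcal O\to\C$ given by $e^\xi\mapsto1$, $t_j\mapsto0$ induces an isomorphism onto $A$. It sends $H^{\sharp\sharp}=H+\ell\xi$ to $H$.

(3) Let $K^\varepsilon(A)\to B$ be a non-zero quotient. Applying $K^{-\varepsilon}$ gives a non-zero quotient of $A$, hence an isomorphism. Applying $K^\varepsilon$ and using (2) shows that $K^\varepsilon(A)\to B$ is an isomorphism.
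\end{proof}

\subsection{Kazama--Suzuki coset}\label{sec:KS}
By \eqref{eq:ell}, the pair $K^{+}(\W)\subset\F\otimes V_\Z$ is defined. We give $e^{m\phi}\in V_\Z$ conformal weight $m(m-1)/2$.

\begin{theorem}\label{thm:KS}
There is an isomorphism of pairs $(\W',H')\simeq(K^+(\W),H^\sharp)$.
\end{theorem}

\begin{proof}
Put $\eta=\nu+\phi$, which has norm $1$. Define $\iota\colon M'\otimes\pi'\to\F\otimes V_\Z$ by
\[
\beta'\mapsto e^{\eta},\qquad\gamma'\mapsto e^{-\eta},\qquad
\alpha'_0\mapsto\kappa'(y+\phi),\qquad\alpha'_i\mapsto-\kappa's_i^\vee\quad(i\ge1),
\]
where $e^{\pm\eta}=e^{\pm\nu}\otimes e^{\pm\phi}$. Note that $s_i^\vee=2\hat\alpha_i/(\alpha_i|\alpha_i)$. The vector $y+\phi$ is isotropic, it and the $s_i^\vee$ are orthogonal to $\eta$, and
\[
\langle y+\phi,s_j^\vee\rangle=\kappa\delta_{1j},\qquad\langle s_i^\vee,s_j^\vee\rangle=\kappa(\alpha_i^\vee|\alpha_j^\vee).
\]
So $\iota$ is a homomorphism by \eqref{eq:levels} and \eqref{eq:gram}, and $\iota(\gamma'\beta')=-\eta$. It preserves conformal weight, and it is injective because its source is simple. Its image commutes with $H-\phi$, since $\eta$, $y+\phi$ and the $s_i$ are orthogonal to $H-\phi$.

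We show that $\iota(\W')\subset U_i\otimes V_\Z$ for all $i$. First let $i\ge1$. Then $\iota$ sends $-\alpha'_i/\kappa'$ to $s_i^\vee$. By \eqref{eq:FF} it sends $T'_i$ to a multiple of $T_{s_i}$, and it sends the orthogonal complement of $\alpha'_i$ into $s_i^\perp\oplus\C\phi$. Hence $\iota(M'\otimes\V'_i)\subset U_i\otimes V_\Z$, and Proposition~\ref{prop:rankone} applies.

For $i=0$ we check the generators of the image of $\rho'$. We have $\iota\rho'(e'_*)=\beta\otimes e^\phi$ and
\[
\iota\rho'(f'_*)=\kappa'(y+\phi-\eta)_{(-1)}e^{-\eta}=\kappa'\,\gamma\otimes e^{-\phi}.
\]
For $h\in\h'$ we have $\langle x,\iota(h)\rangle=-\alpha'_0(h)$, as one sees on the simple roots from \eqref{eq:gram}. So $\iota\rho'(h)=\iota(h)+\alpha'_0(h)\eta$ is orthogonal to $x$, and therefore lies in $\h\oplus\C y\oplus\C\phi$. All these vectors belong to $U_0\otimes V_\Z$.

By Theorem~\ref{thm:cap}, $\iota(\W')\subset\W\otimes V_\Z$, and thus $\iota(\W')\subset K^+(\W)$.

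The vector $\iota(H')=\iota(\omega')+\eta$ is orthogonal to $x,s_1,\dots,s_n$, so it lies in $\C H\oplus\C\phi$. It is orthogonal to $H-\phi$ and pairs to $1$ with $\eta$. These conditions characterize $H^\sharp$. So $\iota$ is a homomorphism of pairs, and in particular preserves charge. Finally, \eqref{eq:fock} and Lemma~\ref{lem:char} give
\[
\ch K^+(\W)^{(m)}=q^{m(m-1)/2}\ch\W^{(m)}=\ch\W'^{(m)} .
\]
Hence $\iota(\W')=K^+(\W)$.
\end{proof}

\subsection{Inverse coset, Heisenberg cosets and simple quotients}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) is Theorem~\ref{thm:KS}. Parts (2) and (3) follow from it by Lemma~\ref{lem:formal}(2) and Lemma~\ref{lem:formal}(1), respectively.

Let $L$ and $L'$ be the simple quotients of $\W$ and $\W'$. Since $K^+$ preserves surjections, $K^+(L)$ is a quotient of $K^+(\W)\simeq\W'$. It is simple by Lemma~\ref{lem:formal}(3). Hence $K^+(L)\simeq L'$ as pairs, which is (1) for the simple quotients. Lemma~\ref{lem:formal} again gives (2) and (3).
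\end{proof}

\end{document}
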